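\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsfonts,amssymb,amsmath,amsthm,slashed}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sn}{\slashed{\nabla}}

\begin{document}
\title{The sharp regularity for almost sure scattering of the nonlinear Klein-Gordon equations with Sobolev critical power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the regularity threshold for almost sure scattering in the energy norm for the defocusing energy critical Klein-Gordon equation in dimensions $d=4,5$, with data randomized on unit cubes of phase space. Scattering holds whenever $\la x\ra^\delta(f,g)\in H^s\times H^{s-1}$ with $s\ge\frac{d-2}{d+2}$, $\delta\ge0$ and $s+\delta>\frac12$. No symmetry or smallness is assumed. For every $s<\frac{d-2}{d+2}$ it fails almost surely for some compactly supported data. The previous ranges, without weights, were $s>\frac{11}{12}$ and $s>\frac{15}{16}$. The proof combines a decay estimate for incoming radiation with a Morawetz estimate in a Lorentz frame adapted to each wave packet.
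\end{abstract}

\section{Introduction}

This paper is about the long time behavior of real solutions of
\begin{equation}\label{KG}
\left\{\begin{array}{l}
u_{tt}-\Delta u+u+\cN(u)=0,\quad (t,x)\in\R\times\R^d,\\
(u,u_t)|_{t=0}\in\cH^s:=H^s\times H^{s-1},
\end{array}\right.
\end{equation}
where $d=4,5$, $\cN(u)=|u|^{p-1}u$ and $p=\frac{d+2}{d-2}$. With $G(u)=\frac{|u|^{p+1}}{p+1}$, the conserved energy is
\[
E(u,u_t)=\int_{\R^d}\frac12\big(u_t^2+|\nabla u|^2+u^2\big)+G(u)\,dx .
\]
Let $K(t)$ be the linear Klein-Gordon flow on pairs, let $\pi_1K(t)$ be its first component, and put $S(I)=L^p_t(I,L^{2p}_x)$. Finite energy solutions are described by the following theorem.

\begin{thm}[Nakanishi \cite{Na}]\label{Nak}
For data in $\cH^1$, \eqref{KG} has a unique global solution with $(u,u_t)\in C(\R,\cH^1)$ and $u\in S(\R)$. The norm $\|u\|_{S(\R)}$ is bounded in terms of the energy, and $u$ scatters in $\cH^1$.
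\end{thm}

For $s<1$ the problem is supercritical and ill-posed \cite{CCT}. Following Bourgain \cite{Bo} and Burq-Tzvetkov \cite{BT}, one asks what happens for random data. For the energy critical wave equation, almost sure global existence is due to Pocovnicu \cite{Po} and Oh-Pocovnicu \cite{OP}. Almost sure scattering was first proved for randomized radial data, by Dodson-L\"uhrmann-Mendelson \cite{DLM1,DLM2} for $d=4$ and by Bringmann \cite{Br1} for $d=3$. Without symmetry, Bringmann \cite{Br2} obtained scattering for $d=4$ and $s>\frac{11}{12}$ by randomizing in phase space. Spitz \cite{Sp} reached $s>\frac56$ with a further randomization in the angular variable.

For \eqref{KG}, Chen-Wang \cite{CW} proved almost sure global existence for $s>0$. Using Bringmann's induction on scales and bush argument, they proved almost sure scattering in the energy norm for $s>\frac{11}{12}$ when $d=4$, and for $s>\frac{15}{16}$ when $d=5$. This leaves open the regularity at which such scattering stops. We show that, for data with a small amount of decay, it stops exactly at $s=\frac{d-2}{d+2}$.

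\subsection{Randomization procedure}

We use the randomization of \cite{CW}. Fix $\varphi\in C_0^\infty(\R^d)$ with $0\le\varphi\le1$, supported in $[-1,1]^d$ and equal to $1$ on $[-\frac14,\frac14]^d$, such that the translates $\varphi_k=\varphi(\cdot-k)$, $k\in\Z^d$, sum to $1$. Let $P_k$ be the Fourier multiplier with symbol $\varphi_k$. Let $X_k,Y_l$ ($k,l\in\Z^d$) be independent, real, mean zero, uniformly sub-Gaussian random variables. For real $(f,g)$ set
\begin{equation}\label{rand}
(f^\omega,g^\omega)=\operatorname{Re}\sum_{k,l\in\Z^d}X_k(\omega)Y_l(\omega)\big(P_k(\varphi_lf),P_k(\varphi_lg)\big).
\end{equation}
The real part is taken because $P_k$ does not preserve real functions. For $\delta\ge0$, let $\cH^{s,\delta}$ be the space with norm $\|\la x\ra^\delta(f,g)\|_{\cH^s}$.

\subsection{Main result}

\begin{thm}\label{main}
Let $d=4,5$ and
\[
s\ge\frac{d-2}{d+2},\qquad \delta\ge0,\qquad s+\delta>\frac12 .
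\]
Let $(f,g)\in\cH^{s,\delta}$ be real. For almost every $\omega$, equation \eqref{KG} with data $(f^\omega,g^\omega)$ has a unique global solution such that
\[
(u,u_t)-K(t)(f^\omega,g^\omega)\in C(\R,\cH^1),\qquad u\in S(\R).
\]
Moreover, there are $(u_0^\pm,u_1^\pm)\in\cH^1$ with
\[
\lim_{t\to\pm\infty}\big\|(u,u_t)(t)-K(t)(f^\omega,g^\omega)-K(t)(u_0^\pm,u_1^\pm)\big\|_{\cH^1}=0 .
\]
\end{thm}

The lower bound on $s$ cannot be improved, whatever decay is assumed.

\begin{thm}\label{sharp}
Let $d=4,5$ and $s<\frac{d-2}{d+2}$. Suppose that the $X_k$ are identically distributed with positive variance, and that $Y_0\ne0$ almost surely. There is a real, compactly supported $f\in H^s$ with the following property. For almost every $\omega$, any solution $u\in S_{loc}([0,\infty))$ of \eqref{KG} with data $(f^\omega,0)$ satisfies
\[
\sup_{t\ge0}\|(u,u_t)(t)-K(t)(f^\omega,0)\|_{\cH^1}=\infty .
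\]
\end{thm}

\begin{rem}
With $\delta=0$, Theorem \ref{main} lowers both thresholds of \cite{CW} to $\frac12$. The endpoint is reached with a weak weight: $s=\frac13$ with $\delta>\frac16$ when $d=4$, and $s=\frac37$ with $\delta>\frac1{14}$ when $d=5$. We do not know whether the weight can be removed for $\frac{d-2}{d+2}\le s\le\frac12$. Theorem \ref{sharp} does not exclude scattering in a norm weaker than $\cH^1$. Other randomizations are treated in Remark \ref{other}.
\end{rem}

Write $u=F+v$, where $F=\pi_1K(t)(f^\omega,g^\omega)$. Then
\begin{equation}\label{pert}
v_{tt}-\Delta v+v+\cN(v+F)=0,\qquad (v,v_t)|_{t=0}=0 .
\end{equation}
As in \cite{DLM1,Br2,CW}, it is enough to bound the energy of $v$. The worst part of $F$ is a packet of frequency $N$ and height $N^{-s}$, which stays in a tube $\mathcal T$ of unit width for a time $N$. It changes $E(v,v_t)^{1/2}$ in two ways.
\begin{itemize}
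\item The term $|F|^p$ contributes $N^{1-ps}$. This is the origin of the threshold $\frac1p=\frac{d-2}{d+2}$.
\item The term $|F||v|^{p-1}$ contributes $N^{\frac12-s}\big(\iint_{\mathcal T}|v|^{2(p-1)}\big)^{1/2}$. A bound for this integral by the energy only gives $s>\frac12$.
\end{itemize}
To pass $s=\frac12$, we need a bound on tubes that is linear in the energy and decays in time. The mass term has the wrong sign in the scaling and conformal identities, so these do not provide one.

Our main estimate, Proposition \ref{tube}, gains a factor $(R/T)^{1/2}$ on a tube that runs during $t\sim T$ at distance at most $R$ from the light cone. We first show that little incoming radiation reaches this region. It follows that, near the tube, $v$ has small energy in the frame with Lorentz factor $(T/R)^{1/2}$. In that frame we apply a Morawetz estimate in the $d-1$ variables transverse to the tube. No induction on scales or bush argument is needed.

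Several ingredients have precedents. The coupling of energy and Morawetz estimates for \eqref{pert} comes from \cite{DLM1}, and the use of energy flux along packets from \cite{Br1,Br2}. The multiplier in Lemma \ref{incoming} is of the kind used by Dafermos-Rodnianski \cite{DR}, and in Shen's theory of inward energy \cite{Sh}. A transverse form of the Morawetz estimate \cite{Mo} was used by Dodson-Lawrie-Mendelson-Murphy \cite{DLMM} to exclude traveling waves.

Section 2 contains the linear estimates. Section 3 proves the tube estimate and a deterministic scattering criterion. In Section 4 we verify this criterion almost surely and prove Theorem \ref{sharp}.

\vspace{5pt}
\textbf{Some notations:} By time reversal we only consider $t\ge0$. The letters $T,N$ denote dyadic numbers $\ge1$. Let $I_1=[0,2]$, let $I_T=[T,2T]$ for $T\ge2$, and let $\Sigma_T=I_T\times\R^d$. We write
\[
r=|x|,\quad q=t-r,\quad L=\partial_t+\partial_r,\quad \sn=\nabla-\tfrac xr\partial_r,\quad U_R=\{q\le-R\}.
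\]
The norm of a function on a subset of space-time is the norm of its extension by zero. For a unit vector $\theta$, the component of $x$ orthogonal to $\theta$ is $x_\perp$. Since $2<p\le3$,
\begin{equation}\label{elem}
|v|^{2(p-1)}\le v^2+|v|^{p+1}.
\end{equation}
Decreasing $s$ and $\delta$ if necessary, we assume in the proof of Theorem \ref{main} that
\begin{equation}\label{param}
s\ge\tfrac1p,\qquad\delta\ge0,\qquad s+\delta=\tfrac12+\eta,\qquad 0<\eta\le\tfrac1{50}.
\end{equation}
Then $\delta\le\frac12-\frac1p+\frac1{50}$. Checking $p=3$ and $p=\frac73$, we find
\begin{equation}\label{numer}
4\delta<\tfrac34,\qquad (1-4\delta)(p^2-p-1)\ge1 .
\end{equation}

\section{Linear estimates and probabilistic inequalities}

\subsection{Wave packets}

Let $Q_k=k+[-1,1]^d$. For an index $j=(k,l,\pm)$ put
\[
c_j=\big\|e^{il\cdot\xi}\widehat{\varphi_lf}\big\|_{H^{4d}(Q_k)}+\la k\ra^{-1}\big\|e^{il\cdot\xi}\widehat{\varphi_lg}\big\|_{H^{4d}(Q_k)} .
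\]
A derivative $\partial_\xi^\alpha$ replaces $\varphi_lf$ by a constant times $(x-l)^\alpha\varphi_lf$. On the support of $\varphi_l$, the function $\la l\ra^\delta\la x\ra^{-\delta}(x-l)^\alpha$ and its derivatives are bounded uniformly in $l$. Also $\sum_l\|\varphi_lh\|_{H^\sigma}^2\sim\|h\|_{H^\sigma}^2$ for all $\sigma\in\R$, see \cite[Lemma 2.2]{CW}. Hence
\begin{equation}\label{coef}
\sum_j\la k\ra^{2s}\la l\ra^{2\delta}c_j^2\lesssim\|(f,g)\|_{\cH^{s,\delta}}^2 .
\end{equation}
The free wave with data $(P_k(\varphi_lf),P_k(\varphi_lg))$ is the sum over both signs of
\[
F_j(t,x)=\int e^{i(x-l)\cdot\xi\pm it\la\xi\ra}a_j(\xi)\,d\xi,\qquad
a_j=\frac{\varphi_ke^{il\cdot\xi}}{2(2\pi)^d}\Big(\widehat{\varphi_lf}\mp\frac{i}{\la\xi\ra}\widehat{\varphi_lg}\Big),
\]
and $\|a_j\|_{C^{3d}}\lesssim c_j$. Define the frequency, width, center and envelope of this packet by
\[
n_j=\la k\ra,\qquad w_j(t)=1+\frac t{n_j},\qquad z_j(t)=l\mp\frac{tk}{\la k\ra},
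\]
\[
\rho_j(t,x)=w_j(t)^{1-d}\Big\la\frac{x-z_j(t)}{w_j(t)}\Big\ra^{-4d}.
\]
On $I_T$ we have $w_j(t)\sim w_{j,T}:=1+T/n_j$.

\begin{lem}\label{packet}
We have $|F_j|+n_j^{-1}|\nabla_{t,x}F_j|\lesssim c_j\rho_j^{1/2}$.
\end{lem}

\begin{proof}[\textbf{Proof}]
The unit scale decay estimate \cite[Lemma 2.5]{CW} states that
\[
\|e^{\pm it\la\nabla\ra}P_kh\|_{L^\infty}\lesssim(1+t/\la k\ra)^{-\frac{d-1}2}\|h\|_{L^1}.
\]
Since $\|F_j(0)\|_{L^1}\lesssim c_j$ and $a_j$ is supported in $Q_k$, it gives $|F_j|\lesssim c_jw_j^{-(d-1)/2}$. This is enough for $|x-z_j|\le Cw_j$.

On $Q_k$, the gradient of the phase is $x-z_j+O(w_j)$ and its higher derivatives are $O(w_j)$. If $|x-z_j|\ge Cw_j$ with $C$ large, then $3d$ integrations by parts give
\[
|F_j|\lesssim c_j|x-z_j|^{-3d}\le c_jw_j^{-d}\big(|x-z_j|/w_j\big)^{-2d}.
\]
A derivative in $(t,x)$ multiplies $a_j$ by a symbol of size $O(n_j)$.
\end{proof}

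\begin{lem}\label{envelope}
Let $2\le b<\infty$, $R\ge1$ and $\nu(b)=\frac{d-1}2-\frac db$. Then
\[
\|\rho_j^{1/2}(t)\|_{L^b}\lesssim w_j^{-\nu(b)},\qquad
\|\rho_j^{1/2}(t)\|_{L^b(|x|\ge t+R)}\lesssim w_j^{-\nu(b)}\min\Big\{1,\frac{\la l\ra w_j}R\Big\}.
\]
\end{lem}

\begin{proof}[\textbf{Proof}]
The first bound follows by scaling. If $R\ge2\la l\ra w_j$ and $|x|\ge t+R$, then $|x-z_j|\ge R/2$, and the tail of $\rho_j^{1/2}$ gains a factor $w_j/R$.
\end{proof}

We shall use the values $\nu(2p)=\frac12+\frac1p$ and $\nu(\frac{2d}{d-3})=1$.

\subsection{Strichartz and probabilistic estimates}

If $v_{tt}-\Delta v+v=h$ with zero data, the standard Strichartz estimate is
\begin{equation}\label{Str}
\|v\|_{S([0,t])}+\|(v,v_t)\|_{L^\infty([0,t],\cH^1)}\lesssim\|h\|_{L^1([0,t],L^2)} .
\end{equation}
Applying the Khinchin inequality in $X$ and then in $Y$, with Minkowski's inequality in between, gives
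\begin{equation}\label{Kh}
\Big\|\sum_{k,l}X_kY_l\,b_{k,l}\Big\|_{L^m_\omega}\lesssim_m\|b_{k,l}\|_{\ell^2},\qquad2\le m<\infty .
\end{equation}
This is the only property of the coefficients used for Theorem \ref{main}.

\section{Deterministic perturbation equations}

\subsection{Local existence and conditional scattering}

The next statement is \cite[Propositions 3.1 and 3.3]{CW}, applied with $F$ extended by zero to $t<0$. It rests on Theorem \ref{Nak}.

\begin{pro}[Chen-Wang \cite{CW}]\label{cond}
Let $F\in S([0,\infty))$ be real. Then \eqref{pert} has a unique maximal solution with $(v,v_t)\in C([0,T_{\max}),\cH^1)$ and $v\in S_{loc}([0,T_{\max}))$. If $E(v,v_t)$ is bounded on $[0,T_{\max})$, then $T_{\max}=\infty$, $v\in S([0,\infty))$, and $K(-t)(v,v_t)(t)$ converges in $\cH^1$ as $t\to\infty$.
\end{pro}

\subsection{Energy flux and incoming radiation}

In this subsection and the next, $(v,v_t)\in C([0,\infty),\cH^1)$, $v\in S_{loc}([0,\infty))$, and
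\begin{equation}\label{forced}
v_{tt}-\Delta v+v+\cN(v)=-h,\qquad(v,v_t)|_{t=0}=0 .
\end{equation}
We assume that there are $A>0$ and $0\le\kappa\le\frac34$ such that, for all dyadic $T$,
\begin{equation}\label{H1}
\|h\|_{L^1_tL^2_x}\le A,\qquad\|h\|_{L^2(\Sigma_T)}\le AT^{-\frac12},
\end{equation}
and
\begin{equation}\label{H2}
\begin{aligned}
\|h\|_{L^1_tL^2_x(U_R)}&\le AR^{-\frac\kappa2}&&\text{for }R\ge1,\\
\|h\|_{L^2(\Sigma_T\cap U_R)}&\le AT^{-\frac12}R^{-\frac\kappa2}&&\text{for }R\ge T^{1-\kappa}.
\end{aligned}
\end{equation}
For $\kappa=0$, \eqref{H2} follows from \eqref{H1}. The implicit constants in these two subsections depend only on $d$.

The multiplier identities below are valid at this regularity. Indeed, $v$ solves a linear equation with source in $L^1_{t,loc}L^2_x$, so the linear part of each integrated identity follows by smooth approximation. The term $\cN(v)\nabla_{t,x}v=\nabla_{t,x}G(v)$ is integrable on time slabs and can then be integrated by parts.

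The energy density and the flux density through outgoing cones are
\[
e=\tfrac12\big(v_t^2+|\nabla v|^2+v^2\big)+G(v),\qquad
\tilde e=e+v_tv_r=\tfrac12\big(|Lv|^2+|\sn v|^2+v^2\big)+G(v).
\]

\begin{lem}\label{flux}
For real $a<b$, and with $A(b)=\|h\|_{L^1_tL^2_x(q\le b)}\le A$,
\[
\sup_t\int_{q\le b}e\,dx\le A(b)^2,\qquad\iint_{a\le q\le b}\tilde e\,dxdt\le(b-a)A(b)^2 .
\]
In particular, $E(v,v_t)\le A^2$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $\chi$ equal $1$ on $(-\infty,a]$, vanish on $[b,\infty)$, and be linear on $[a,b]$. Then
\[
\frac d{dt}\int\chi(q)e\,dx+\frac1{b-a}\int_{a\le q\le b}\tilde e\,dx=-\int\chi(q)hv_t\,dx .
\]
The right side is at most $\|h(t)\|_{L^2(q\le b)}(2\int\chi e)^{1/2}$. This gives $\int\chi e\le\frac12A(b)^2$, and then the flux bound. Finally let $a\uparrow b$, and then $b\to\infty$.
\end{proof}

For the component $Lv$, the flux bound improves by a factor $R/T$. From now on, fix $\zeta\in C_0^\infty((\frac12,4))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1,2]$.

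\begin{lem}\label{incoming}
If $R\ge T^{1-\kappa}$, then
\[
\iint_{\Sigma_T\cap\{|q|\le R\}}|Lv|^2\,dxdt\lesssim A^2\frac{R^2}T .
\]
\end{lem}

\begin{proof}[\textbf{Proof}]
For $R\ge T/100$ this follows from Lemma \ref{flux}. Assume $R<T/100$ and put
\[
W=\{T/2\le t\le4T,\ q\le R\}.
\]
On $W$ we have $r\ge T/4\ge1$. Let
\[
\psi=r^{\frac{d-1}2}v,\qquad Dv=Lv+\tfrac{d-1}{2r}v=r^{-\frac{d-1}2}L\psi,\qquad\underline L=\partial_t-\partial_r .
\]
With $\mu=\frac{(d-1)(d-3)}4$ and $\alpha=\frac{(d-1)(p-1)}2$, equation \eqref{forced} becomes
\[
\underline LL\psi-r^{-2}\Delta_{\mathbb S^{d-1}}\psi+(1+\mu r^{-2})\psi+r^{-\alpha}\cN(\psi)=-r^{\frac{d-1}2}h .
\]
Multiply by $L\psi$. Up to a divergence on the sphere,
\begin{equation}\label{rp}
\tfrac12\underline L(L\psi)^2+L\Phi+\Phi_1=-r^{d-1}hDv,
\end{equation}
where
\begin{align*}
\Phi&=\tfrac12r^{-2}|\nabla_{\mathbb S^{d-1}}\psi|^2+\tfrac12(1+\mu r^{-2})\psi^2+r^{-\alpha}G(\psi),\\
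\Phi_1&=r^{-3}|\nabla_{\mathbb S^{d-1}}\psi|^2+\mu r^{-3}\psi^2+\alpha r^{-\alpha-1}G(\psi)\ge0 .
\end{align*}
On $W$ we have $|Dv|^2+r^{1-d}\Phi\lesssim\tilde e$. Therefore, by Lemma \ref{flux},
\[
Y:=\sup_{a<b\le R}\frac1{b-a}\iint_{a\le q\le b}\zeta(t/T)|Dv|^2\,dxdt<\infty .
\]
Take $a<b\le R$ and $\chi$ as in the proof of Lemma \ref{flux}. Integrate \eqref{rp} against $\zeta(t/T)\chi(q)$ in $t$, $r$ and the angle. Using $Lq=0$, $\underline Lq=2$ and $\Phi_1\ge0$, we obtain
\begin{equation}\label{Y}
Y\lesssim\frac1T\iint_W\tilde e+\iint_W\zeta(t/T)|h||Dv| .
\end{equation}

Cover $W$ by the strip $-2R\le q\le R$, the strips $-2R'\le q\le-R'$ with $R'=2^iR\le T$, $i\ge1$, and the set $U_T$. Lemma \ref{flux}, \eqref{H2} and $\tilde e\le2e$ give
\[
\iint_W\tilde e\lesssim A^2\Big(R+\sum_{R'}(R')^{1-\kappa}+T^{1-\kappa}\Big)\lesssim A^2R .
\]
For the last term of \eqref{Y}, use Cauchy-Schwarz in space-time on the strips, and the energy bound on $U_T$. Since $R'\ge(2T)^{1-\kappa}$, the second line of \eqref{H2} applies on $\Sigma_{T/2}$, $\Sigma_T$ and $\Sigma_{2T}$. Thus this term is
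\[
\lesssim AT^{-\frac12}\Big(R^{\frac12}+\sum_{R'}(R')^{\frac{1-\kappa}2}\Big)Y^{\frac12}+A^2T^{-\kappa}
\lesssim A\Big(\frac RT\Big)^{\frac12}Y^{\frac12}+A^2\frac RT .
\]
It follows that $Y\lesssim A^2R/T$. Finally, $|Lv|^2\lesssim|Dv|^2+T^{-2}\tilde e$ on $W$, and Lemma \ref{flux} handles the last term.
\end{proof}

\subsection{Morawetz estimates on tubes}

\begin{pro}\label{tube}
Let $\theta$ be a unit vector, $y\in\R^d$ and $w\ge1$. Then
\begin{equation}\label{plain}
\iint_{|x_\perp-y_\perp|\le w}|v|^{2(p-1)}\,dxdt\lesssim A^2w^{d-3}.
\end{equation}
If $R\ge\max\{T^{1-\kappa},w,|y|\}$ and
\[
\mathcal T=\Sigma_T\cap\{|x_\perp-y_\perp|\le w,\ |t-x\cdot\theta|\le R\},
\]
then
\begin{equation}\label{gain}
\iint_{\mathcal T}|v|^{2(p-1)}\,dxdt\lesssim A^2w^{d-3}\Big(\frac RT\Big)^{\frac12}.
\end{equation}
\end{pro}

\begin{proof}[\textbf{Proof}]
By rotation, take $\theta=(1,0,\dots,0)$. The function
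\[
a(x)=\big(w^2+|x_\perp-y_\perp|^2\big)^{1/2}
\]
is convex, and
\[
\Delta a=\frac{d-2}a+\frac{w^2}{a^3},\qquad
-\Delta^2a=\frac{(d-2)(d-4)}{a^3}+\frac{6(d-4)w^2}{a^5}+\frac{15w^4}{a^7}.
\]
Put
\[
Mv=\nabla a\cdot\nabla v+\tfrac12(\Delta a)v,\qquad
\mathcal L=\tfrac12\big(-v_t^2+|\nabla v|^2+v^2\big)+G(v).
\]
Multiplying \eqref{forced} by $Mv$ gives
\begin{equation}\label{Mor}
\partial_t(v_tMv)+\operatorname{div}\big(-Mv\nabla v+\mathcal L\nabla a+\tfrac14v^2\nabla\Delta a\big)+\mathcal B=-hMv,
\end{equation}
where
\[
\mathcal B=\nabla^2a(\nabla v,\nabla v)-\tfrac14(\Delta^2a)v^2+\tfrac{p-1}{2(p+1)}(\Delta a)|v|^{p+1}\ge0 .
\]
On $|x_\perp-y_\perp|\le w$ we have $\mathcal B\gtrsim w^{-3}v^2+w^{-1}|v|^{p+1}$. For $d=4$, $2(p-1)=p+1$. For $d=5$, $2(p-1)$ is the average of $2$ and $p+1$. In both cases,
\begin{equation}\label{coercive}
|v|^{2(p-1)}\lesssim w^{d-3}\mathcal B\qquad\text{on }|x_\perp-y_\perp|\le w .
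\end{equation}
Since $w\ge1$, we have $|\nabla a|+|\Delta a|+|\nabla\Delta a|\lesssim1$ and $|Mv|\lesssim|\nabla_\perp v|+|v|$. Integrating \eqref{Mor} and using Lemma \ref{flux} gives $\iint\mathcal B\lesssim A^2$. This proves \eqref{plain}, and also \eqref{gain} when $R\ge T/100$.

Now assume $R<T/100$. Put
\[
\gamma=(T/R)^{1/2},\qquad\tau=(TR)^{1/2},\qquad\partial_\pm=\partial_t\pm\partial_{x_1}.
\]
Up to constants, the energy density in the frame with Lorentz factor $\gamma$ is
\[
e_\gamma=\gamma^2|\partial_+v|^2+\gamma^{-2}|\partial_-v|^2+|\nabla_\perp v|^2+v^2+G(v).
\]
Choose a smooth $0\le\chi_0\le1$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let
\[
\beta=\zeta\Big(\frac tT\Big)\chi_0\Big(\frac{t-x_1}R\Big)\chi_0\Big(\frac{|x_\perp|}{2\tau}\Big).
\]
Then $\beta=1$ on $\mathcal T$, and
\[
\gamma|\partial_+\beta|+\gamma^{-1}|\partial_-\beta|+|\nabla_\perp\beta|\lesssim\tau^{-1}.
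\]
Integrating \eqref{Mor} against $\beta$, we get
\[
\iint\beta\mathcal B=\iint(v_t\beta_t-\nabla v\cdot\nabla\beta)Mv+\nabla\beta\cdot\big(\mathcal L\nabla a+\tfrac14v^2\nabla\Delta a\big)-\beta hMv .
\]
Here $a$ does not depend on $x_1$, and
\[
v_t\beta_t-v_{x_1}\beta_{x_1}=\tfrac12(\partial_+v\,\partial_-\beta+\partial_-v\,\partial_+\beta),\qquad
v_t^2-v_{x_1}^2=\partial_+v\,\partial_-v .
\]
In particular $|\mathcal L|+|Mv|^2\lesssim e_\gamma$. With $J=\iint_{\operatorname{supp}\beta}e_\gamma$, \eqref{H1} therefore gives
\begin{equation}\label{MorJ}
\iint\beta\mathcal B\lesssim\tau^{-1}J+AT^{-\frac12}J^{\frac12}.
\end{equation}

On the support of $\beta$ we have $x_1\ge T/4$ and $|x_\perp|\le4\tau$. Hence
\[
|q|\le34R,\qquad\Big|\frac xr-\theta\Big|\lesssim\gamma^{-1},\qquad1-\frac{x_1}r\lesssim\gamma^{-2}.
\]
Since $\partial_{x_1}v=\frac{x_1}rv_r+(\theta-\frac xr)\cdot\sn v$, it follows that
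\[
|\partial_+v|\lesssim|Lv|+\gamma^{-1}|\sn v|+\gamma^{-2}|v_r|,\qquad
|\nabla_\perp v|\lesssim|\sn v|+\gamma^{-1}|v_r| .
\]
Thus $e_\gamma\lesssim\gamma^2|Lv|^2+\gamma^{-2}e+\tilde e$ there. Apply Lemma \ref{incoming} on $\Sigma_{T/2}$, $\Sigma_T$ and $\Sigma_{2T}$ with $34R$ in place of $R$. Together with Lemma \ref{flux}, this yields
\[
J\lesssim A^2\Big(\gamma^2\frac{R^2}T+\gamma^{-2}T+R\Big)\lesssim A^2R .
\]
By \eqref{MorJ}, $\iint\beta\mathcal B\lesssim A^2(R/T)^{1/2}$. Now \eqref{coercive} gives \eqref{gain}.
\end{proof}

\begin{lem}\label{onepacket}
For every $j=(k,l,\pm)$ and every $T$,
\[
\iint_{\Sigma_T}\rho_j|v|^{2(p-1)}\lesssim A^2w_{j,T}^{-2}\,\lambda^{\kappa/2},\qquad\lambda:=\frac{\la l\ra}{\min\{T,n_j\}} .
\]
\end{lem}

\begin{proof}[\textbf{Proof}]
Write $w=w_{j,T}$. On $\Sigma_T$,
\[
\rho_j\lesssim w^{1-d}\sum_{m\ge0}2^{-4dm}\mathbf 1_{\mathcal T_m},\qquad
\mathcal T_m=\Sigma_T\cap\{|x-z_j(t)|\le2^mw\}.
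\]
Take $\theta=\mp k/|k|$, or any unit vector if $k=0$. On $\mathcal T_m$ we have
\[
|x_\perp-l_\perp|\le2^mw,\qquad|t-x\cdot\theta|\le|l|+2T/n_j+2^mw .
\]
If $\lambda\ge1$, apply \eqref{plain} with $y=l$ and width $2^mw$.

If $\lambda<1$, put $R=5\cdot2^mT\lambda^\kappa$. Since $\lambda\ge1/T$, we have $R\ge T^{1-\kappa}$. Since $T\lambda^\kappa\ge T\lambda\ge\max\{\la l\ra,T/n_j\}$, we also have $R\ge|l|+2T/n_j+2^mw$. So \eqref{gain} applies.

In both cases the integral of $|v|^{2(p-1)}$ over $\mathcal T_m$ is $\lesssim A^2(2^mw)^{d-3}2^{m/2}\lambda^{\kappa/2}$. Sum in $m$.
\end{proof}

\subsection{Uniform energy bound}

For $U\subset[0,\infty)\times\R^d$ define
\[
\|F\|_{X(U)}=\Big(\sum_TT^{\frac12}\|F\|_{L^{2p}(\Sigma_T\cap U)}^p\Big)^{1/p},
\]
and write $X$ when $U$ is the whole half space. By Cauchy-Schwarz in time, $\|F\|_{S(U)}\lesssim\|F\|_{X(U)}$.

\begin{pro}\label{criterion}
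Assume \eqref{param}. Let $F$ be real, and suppose that there are $B<\infty$ and numbers $c_j\ge0$ with $\sum_jn_j^{2s}\la l\ra^{2\delta}c_j^2\le B$, such that
\begin{itemize}
\item[$(i)$] $\|F\|_X\le B$, and $\|F\|_{X(U_R)}\le BR^{-\delta}$ for all $R\ge1$;
\item[$(ii)$] $|F|^2\le B\big(\sum_j(n_jT)^{\eta/2}c_j^2\rho_j+T^{-4}\big)$ on $\Sigma_T$, for all $T$.
\end{itemize}
Then the solution of \eqref{pert} is global forward in time, belongs to $S([0,\infty))$, and scatters in $\cH^1$.
\end{pro}

\begin{proof}[\textbf{Proof}]
Fix $T_*<T_{\max}$ and replace $F$ by $F\mathbf 1_{t\le T_*}$. The hypotheses are preserved, $v$ is unchanged up to time $T_*$, and it continues globally by Theorem \ref{Nak}. By Proposition \ref{cond}, it suffices to bound the energy independently of $T_*$. Constants below may depend on $B,s,\delta$, but not on $T_*$.

The function $v$ solves \eqref{forced} with $h=\cN(v+F)-\cN(v)$, and
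\begin{equation}\label{hbound}
|h|\lesssim|F|^p+|F||v|^{p-1}.
\end{equation}
Put
\[
H_T=T^{\frac12}\|h\|_{L^2(\Sigma_T)},\qquad H=\sum_TH_T .
\]

\emph{Step 1. Bounded times.} By $(ii)$, $F$ is bounded on each $\Sigma_T$. By \eqref{elem} and \eqref{hbound},
\[
\|h(t)\|_{L^2}\lesssim\|F(t)\|_{L^{2p}}^p+\|F(t)\|_{L^\infty}E(v,v_t)^{1/2}.
\]
The energy identity and Gronwall's inequality give $H_T\le C(T)$ for each $T$. Since $h=0$ for $t>T_*$, we have $H<\infty$. Moreover, \eqref{H1} holds with $A=2H$.

\emph{Step 2. The exterior region.} We claim that \eqref{H1} and \eqref{H2} hold with
\begin{equation}\label{choiceA}
\kappa=4\delta,\qquad A=C(1+H).
\end{equation}
There is nothing to prove if $\delta=0$, so let $\delta>0$. The set $U_R$ contains the backward light cone of each of its points. Hence, on $U_R$, $v$ agrees with the solution of the linear equation with zero data and source $-\cN(v+F)\mathbf 1_{U_R}$. By \eqref{Str} and $(i)$, the continuous function $Z(t)=\|v\|_{S(U_R\cap([0,t]\times\R^d))}$ satisfies
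\[
Z(0)=0,\qquad Z(t)\lesssim\big(Z(t)+R^{-\delta}\big)^p .
\]
A continuity argument gives $R_0=R_0(B,\delta)$ such that, for $R\ge R_0$,
\begin{equation}\label{ext}
\|v\|_{S(U_R)}+\|v\|_{L^\infty_t(L^2_x\cap L^{p+1}_x)(U_R)}+\|h\|_{L^1_tL^2_x(U_R)}\lesssim R^{-p\delta}.
\end{equation}
For $R<R_0$, \eqref{H2} follows from \eqref{H1} by increasing $C$. For $R\ge R_0$, its first line follows from \eqref{ext}, because $p>2$.

To prove the second line, let $R\ge\max\{R_0,T^{1-4\delta}\}$. By $(i)$,
\[
\big\||F|^p\big\|_{L^2(\Sigma_T\cap U_R)}\lesssim T^{-\frac12}R^{-p\delta}.
\]
Let $b=\frac{2d}{d-3}$ and $b_1=\frac{8d}{3(d-2)}$, so that $\frac1b+\frac{p-1}{b_1}=\frac12$. The space $L^{2(p-1)}_tL^{b_1}_x$ interpolates between $S$ and $L^\infty_tL^{p+1}_x$, with weight $\frac p{2(p-1)}$ on $S$. H\"older's inequality, Lemma \ref{envelope} and \eqref{ext} give
\[
\iint_{\Sigma_T\cap U_R}\rho_j|v|^{2(p-1)}\lesssim w_{j,T}^{-2+2\delta}\la l\ra^{2\delta}R^{-2\delta}R^{-2p(p-1)\delta}.
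\]
Since $s+\delta\le1$, we have $w_{j,T}^{-2+2\delta}\le(n_j/T)^{2s-\eta/2}$. Sum using $(ii)$, and treat the term $T^{-4}$ by \eqref{elem} and \eqref{ext}. We find
\[
\iint_{\Sigma_T\cap U_R}|F|^2|v|^{2(p-1)}\lesssim T^{-2s+\eta}R^{-2\delta(p^2-p+1)}+T^{-3}R^{-2p\delta}.
\]
By \eqref{param}, $-2s+\eta\le-1+2\delta$. By \eqref{numer}, $R^{p^2-p-1}\ge T$. The right side is therefore $\lesssim T^{-1}R^{-4\delta}$, which proves the claim.

\emph{Step 3. Closing the estimate.} We have
\begin{equation}\label{summable}
Tw_{j,T}^{-2}\min\{T,n_j\}^{-2\delta}\le n_j^{2s}(n_jT)^{-\eta}.
\end{equation}
Indeed, after division by $n_j^{2s}$, the left side is at most $n_j^{-2\eta}$ if $T\le n_j$. It is at most $n_j^{1-2\eta}/T\le T^{-2\eta}$ if $T\ge n_j$. By $(ii)$, Lemma \ref{onepacket} with \eqref{choiceA}, and \eqref{summable},
\[
T\iint_{\Sigma_T}|F|^2|v|^{2(p-1)}\lesssim A^2\Big(T^{-\eta/2}\sum_jn_j^{2s}\la l\ra^{2\delta}c_j^2+T^{-2}\Big)\lesssim A^2T^{-\eta/2}.
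\]
With \eqref{hbound}, this gives
\[
H_T\lesssim T^{\frac12}\|F\|_{L^{2p}(\Sigma_T)}^p+T^{-\eta/4}(1+H).
\]
Sum over $T\ge T_0$, and use Step 1 for $T<T_0$. We obtain
\[
H\le C(T_0)+C_1T_0^{-\eta/4}(1+H),
\]
where $C_1$ is independent of $T_0$. Choosing $T_0$ large bounds $H$ independently of $T_*$. Lemma \ref{flux} then bounds the energy.
\end{proof}

\section{Almost sure scattering and its optimality}

\subsection{Almost sure scattering}

\begin{pro}\label{asbounds}
Assume \eqref{param}, and let $(f,g)\in\cH^{s,\delta}$. For almost every $\omega$, the function $F=\pi_1K(t)(f^\omega,g^\omega)$ satisfies the hypotheses of Proposition \ref{criterion}, with the $c_j$ of Section 2 and some $B=B(\omega)<\infty$.
\end{pro}

\begin{proof}[\textbf{Proof}]
The bound on the $c_j$ is \eqref{coef}. We have $F=\operatorname{Re}\sum_jX_kY_lF_j$.

\emph{Condition $(i)$.} By \eqref{Kh}, Lemma \ref{packet} and Minkowski's inequality, which applies since $p\ge2$,
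\[
\E\|F\|_{X(U)}^2\lesssim\sum_jc_j^2\|\rho_j^{1/2}\|_{X(U)}^2
\le\sum_jc_j^2\sum_TT^{\frac1p}\|\rho_j^{1/2}\|_{L^{2p}(\Sigma_T\cap U)}^2 .
\]
We use Lemma \ref{envelope} with $b=2p$. Because $\delta<\frac12$,
\[
\sum_TT^{\frac2p}w_{j,T}^{-1-\frac2p+2\delta}\lesssim n_j^{2/p}\le n_j^{2s}.
\]
Thus $\E\|F\|_X^2<\infty$, which is all that is needed if $\delta=0$. If $\delta>0$, then
\[
\sum_{R\ge1\text{ dyadic}}R^{2\delta}\min\{1,\la l\ra w/R\}^2\lesssim(\la l\ra w)^{2\delta}.
\]
Consequently
\[
\E\sum_{R\ge1\text{ dyadic}}R^{2\delta}\|F\|_{X(U_R)}^2\lesssim\sum_jn_j^{2s}\la l\ra^{2\delta}c_j^2<\infty .
\]
This proves $(i)$ almost surely.

\emph{Condition $(ii)$.} Let $F^N$ be the part of $F$ with $N\le n_j<2N$, and let $\rho^N=\sum_{N\le n_j<2N}c_j^2\rho_j$. We may assume that $\rho^N$ is not identically zero, so it is positive everywhere. Divide $\Sigma_T$ into unit cubes $Q$, and set
\[
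\rho_Q=\inf_Q\rho^N,\qquad\xi_Q=\rho_Q^{-1}\sup_Q|F^N|^2 .
\]
On $Q$ we have $\rho^N\sim\rho_Q$. For $m>d+1$, Sobolev's inequality on cubes of side $N^{-1}$ gives
\[
\sup_Q|F^N|^{2m}\lesssim_mN^{d+1}\iint_Q|F^N|^{2m}+N^{-2m}|\nabla_{t,x}F^N|^{2m}.
\]
By \eqref{Kh} and Lemma \ref{packet}, $\E\xi_Q^m\lesssim_mN^{d+1}$. Also $\sum_Q\rho_Q\le\iint_{\Sigma_T}\rho^N\lesssim T^2$.

With $\Lambda=(NT)^{\eta/4}$, we have $\xi_Q\le\Lambda+\Lambda^{1-m}\xi_Q^m$. Therefore, on $\Sigma_T$,
\[
|F^N|^2\le\Lambda\rho^N+Z_{N,T},\qquad Z_{N,T}:=\Lambda^{1-m}\sum_Q\rho_Q\xi_Q^m .
\]
Choose $m$ with $(m-1)\eta/4\ge d+8$. Then $\E\sum_{N,T}(NT)^4Z_{N,T}<\infty$. Hence, almost surely, $Z_{N,T}\le C(\omega)(NT)^{-4}$ for all $N$ and $T$. Condition $(ii)$ follows from $|F|^2\lesssim\sum_NN^{\eta/4}|F^N|^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Propositions \ref{asbounds} and \ref{criterion} show that, almost surely, \eqref{pert} has a solution $v\in S([0,\infty))$ which scatters in $\cH^1$. By $(i)$, $F\in S([0,\infty))$. So $u=F+v$ has the required properties for $t\ge0$, and it is unique by Proposition \ref{cond}. For $t\le0$, replace $g$ by $-g$.
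\end{proof}

\begin{rem}\label{other}
Theorem \ref{main} holds for any coefficients satisfying \eqref{Kh}, for instance the phase space randomization of \cite{Br2}. For the Wiener randomization, which is the case $Y_l\equiv1$, Cauchy-Schwarz in $l$ gives \eqref{Kh} with $\la l\ra^{\frac d2+\varepsilon}b_{k,l}$ on the right. Replacing $c_j$ by $\la l\ra^{\frac d2+\varepsilon}c_j$, we obtain the same conclusion for $s\ge\frac{d-2}{d+2}$ and $\delta>\frac d2+\max\{0,\frac12-s\}$.
\end{rem}

\subsection{Failure below the threshold}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Fix $\sigma$ with $\max\{s,0\}<\sigma<\frac1p$, and a nonzero, nonnegative $\phi\in C_0^\infty((-\frac14,\frac14)^d)$. Put
\[
f(x)=\phi(x)\sum_{i\ge2}N_i^{-\sigma}\cos(N_ix_1),\qquad N_i=2^{i!}.
\]
Then $f\in H^s$, and only $l=0$ occurs in \eqref{rand}. Write $c_k$ for the coefficients of Section 2, and let $e_1=(1,0,\dots,0)$. For every $m$,
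\begin{equation}\label{ck}
c_k\lesssim_m\sum_{i,\pm}N_i^{-\sigma}\la k\pm N_ie_1\ra^{-m}.
\end{equation}

Fix a small $\varepsilon>0$. By the Borel-Cantelli lemmas there is $c>0$ such that, almost surely, $Y_0\ne0$, $|X_k|\lesssim_\omega\la k\ra^\varepsilon$, and
\begin{equation}\label{good}
|X_{N_ie_1}+X_{-N_ie_1}|\ge c\qquad\text{for infinitely many }i .
\end{equation}
Fix such an $\omega$. Suppose that $v=u-F$ has $(v,v_t)$ bounded in $\cH^1$ for $t\ge0$, where $F=\cos(t\la\nabla\ra)f^\omega$. Constants may now depend on $\omega$, $\varepsilon$ and this bound.

Let $N=N_i$ with $i$ large and satisfying \eqref{good}. Split $F=F_{lo}+F_{mid}+F_{hi}$ according to $|k|<N/2$, $N/2\le|k|\le2N$ and $|k|>2N$. Put $f_{mid}=F_{mid}(0)$. Since $N_{i-1}=N^{1/i}$ and $N_{i+1}=N^{i+1}$, \eqref{ck} and Lemma \ref{packet} give, for $0\le t\le N$,
\begin{equation}\label{pieces}
\begin{gathered}
\|F_{lo}(t)\|_{H^1}\lesssim N^\varepsilon,\qquad\|F_{hi}(t)\|_{L^{p+1}}\lesssim N^{-10},\\
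\|F_{mid}(t)\|_{L^1\cap L^\infty}+\|\widehat{f_{mid}}\|_{L^1}\lesssim N^{-\sigma+\varepsilon}.
\end{gathered}
\end{equation}

We first bound $F_{mid}$ from below. On $Ne_1+[-\frac14,\frac14]^d$ we have
\[
\widehat{f_{mid}}=\tfrac12Y_0(X_{Ne_1}+X_{-Ne_1})\hat f .
\]
Hence $\|f_{mid}\|_{L^2}\gtrsim N^{-\sigma}$. By Plancherel's theorem, $\int_0^N\|F_{mid}\|_{L^2}^2dt\gtrsim N^{1-2\sigma}$. H\"older's inequality on $[0,N]\times\R^d$ and \eqref{pieces} now give
\begin{equation}\label{lower}
\iint|F_{mid}|^{p+1}\ge\frac{\big(\iint|F_{mid}|^2\big)^p}{\big(\iint|F_{mid}|\big)^{p-1}}\gtrsim N^{1-(p+1)\sigma-2\varepsilon}.
\end{equation}
Here and below, space-time integrals are over $[0,N]\times\R^d$.

For an upper bound, let $\Psi=\la\nabla\ra^{-1}\sin(t\la\nabla\ra)f_{mid}$. This is a free wave with $\Psi_t=F_{mid}$, whose $\cH^1$ norm is $\|f_{mid}\|_{L^2}$. Pairing it with $v$ in $\cH^1$ and using Duhamel's formula, we get
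\begin{equation}\label{test}
\Big|\iint\cN(u)F_{mid}\Big|=\big|\la(v,v_t)(N),(\Psi,\Psi_t)(N)\ra_{\cH^1}\big|\lesssim N^{-\sigma+\varepsilon}.
\end{equation}
Put $V=v+F_{lo}$, so that $\|V(t)\|_{H^1}\lesssim N^\varepsilon$. By \eqref{pieces}, H\"older's inequality and $H^1\subset L^{p+1}$, replacing $u$ by $V+F_{mid}$ changes the integral in \eqref{test} by $O(N^{-5})$.

Since $2\le2(p-1)\le p+1$, we have $\|\nabla\cN(V)\|_{L^1_x}\lesssim\|V\|_{H^1}^p$. The frequencies of $F_{mid}$ have size $\sim N$, so
\[
\Big|\iint\cN(V)F_{mid}\Big|\le\int_0^N\|\nabla\cN(V)\|_{L^1}\|\nabla\Delta^{-1}F_{mid}\|_{L^\infty}\,dt\lesssim N^{-\sigma+4\varepsilon}.
\]
Finally, $(\cN(a+b)-\cN(b))a\ge2^{1-p}|a|^{p+1}$ for real $a,b$. Taking $a=F_{mid}$ and $b=V$, we conclude that
\[
\iint|F_{mid}|^{p+1}\lesssim N^{-\sigma+4\varepsilon}.
\]
With \eqref{lower}, this gives $N^{1-p\sigma}\lesssim N^{6\varepsilon}$ for arbitrarily large $N$. That is impossible if $6\varepsilon<1-p\sigma$.
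\end{proof}

\end{document}
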